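\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sh}{sh}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dinj}{\Delta_{\mathrm{inj}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
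\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\bS}{\mathbb S}
\newcommand{\bL}{\mathbb L}

\title{Replacing functors with continuous ones\\ by fat realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Blom's criterion for a functor on a topological category to be equivalent to a continuous one. The proof applies fat realization to the functor and to its source category at the same time, and it needs no bar constructions, Reedy model structures or idempotent completions. We also recover the associated Quillen equivalence and, by a separate argument, the criterion for spectral functors.
\end{abstract}

\section{Introduction}

This paper concerns the problem of making a functor continuous without changing its homotopy type. A continuous functor inverts homotopy equivalences, so only functors with this property can be candidates. The main theorem of Blom's paper \cite{Blom} says that there is no other obstruction once the source has cylinders or path objects. Our purpose is to give a simpler proof of it.

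\begin{theoremA}[{\cite[Thm.~A]{Blom}}]\label{thm:A}
Suppose that $\cN$ is a good topological model category and that $\cC$ is a small topological category having tensors by $[0,1]$ or having cotensors by $[0,1]$. For an ordinary functor $F$ from $\cC$ to $\cN$, the following are equivalent:
\begin{enumerate}[(i),noitemsep]
\item $F$ is connected to a continuous functor by a zigzag of natural weak equivalences;
\item $F$ carries homotopy equivalences to weak equivalences.
\end{enumerate}
\end{theoremA}

Goodness is recalled in Definition~\ref{def:good}. It says that the homotopy theory of continuous functors into $\cN$ does not change when the hom-spaces of the source are replaced by weakly equivalent ones.

Assume that $\cC$ has cotensors. The natural candidate for a continuous replacement of $F$ is the geometric realization of $[n]\mapsto F(c^{\Delta^n})$. This idea goes back at least to Waldhausen \cite[\S3.1]{Wal}. The difficulty is that this simplicial object need not be Reedy cofibrant, so its realization may have the wrong homotopy type. The known proofs therefore resolve it first. The method of Rezk, Schwede and Shipley \cite[\S6]{RSS} needs an enriched Reedy replacement functor, and hence further hypotheses on $\cN$; see the discussion in \cite[\S3.1]{Blom}. Blom instead passes to the simplicial category $\Sing\cC$, takes its idempotent completion, and forms a derived Kan extension by a bar construction. He rewrites this as the realization of a simplicial object of further bar constructions, proves that object Reedy cofibrant, and identifies its terms using extra degeneracies. Finally he uses goodness to return from $|\Sing\cC|$ to $\cC$.

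We leave the simplicial object unresolved and take its \emph{fat} realization
\[
F^\sharp(c)=\bigl\|[n]\mapsto F(c^{\Delta^n})\bigr\|.
\]
This has the correct homotopy type as soon as the values of $F$ are cofibrant. It need not be continuous on $\cC$ or on $|\Sing\cC|$. However, the same formula applied to the representable functors produces a topological category $\cC^\sharp$, with hom-spaces $\|\Sing\cC(b,c)\|$, and $F^\sharp$ \emph{is} continuous on $\cC^\sharp$. Goodness applies to $\cC^\sharp\to\cC$ just as it does to $|\Sing\cC|\to\cC$, and the theorem follows. Thus the steps preceding the use of goodness are replaced by one associativity check and two classical facts on fat realization. The associated Quillen equivalence takes only a few more lines (Theorem~\ref{thm:Quillen}).

The ingredients are old. The homotopy invariance of fat realization is due to Segal \cite[App.~A]{Segal}. Composition in $\cC^\sharp$ comes from the shuffle triangulation of a product of simplices, that is, from the geometric product of semi-simplicial sets \cite{RS}; see also \cite{Sattler}. Our contribution is to use this product to change the source category. A related line of work identifies an enriched category with a localization of its underlying category; see Lurie \cite[Prop.~1.3.4.7]{Lurie} and Arakawa, Carranza and Kapulkin \cite[\S3]{ACK}. To deduce Theorem~\ref{thm:A} from those results one would still have to rectify homotopy coherent diagrams in $\cN$. We do not use them.

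As a complement, we give a short proof of Blom's criterion for enrichment in orthogonal spectra.

\begin{theoremA}[{\cite[Thm.~C]{Blom}}]\label{thm:B}
Suppose that $\cN$ is a good spectral model category and that $\cC$ is a small spectral category with cotensors by $\bS^{-1}$, whose underlying $\Top_*$-category $\cC_*$ has nondegenerately based hom-spaces. A $\Top_*$-functor $F\colon\cC_*\to\cN$ is equivalent to a spectral functor exactly when the canonical map $\bL\Sigma F(c)\to F(c^{\bS^{-1}})$ is a weak equivalence for all $c$.
\end{theoremA}

Here we keep Blom's strategy of left Kan extension, but a telescope and a retract argument replace his use of spectrum objects in $\cN$ and of a cofibrant replacement of $\cC$. We do not treat the other variants in \cite{Blom}, such as the simplicial one, where goodness is not assumed.

\subsection*{Overview of the paper}

Section~\ref{sec:prelim} recalls goodness and fat realization. Theorem~\ref{thm:A} is proved in Section~\ref{ssec:cont} and refined to a Quillen equivalence in Section~\ref{ssec:quillen}. Section~\ref{sec:linear} contains the proof of Theorem~\ref{thm:B} and plays no part in that of Theorem~\ref{thm:A}. No result of \cite{Blom} is assumed.

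\subsection*{Notation and terminology}

Spaces are compactly generated and weak Hausdorff, and $\Top$ carries the Quillen model structure. The category $\Sp$ of orthogonal spectra carries the stable model structure of \cite{MMSS}. Model categories have functorial factorizations, as in \cite{Hirschhorn}, and enriched model categories are tensored and cotensored. We write $\cC_0$ for the ordinary category underlying $\cC$, and $\Fun(\cC,\cN)$ for the category of enriched functors. Weak equivalences of functors are defined pointwise, and two functors are \emph{equivalent} if a zigzag of weak equivalences joins them. A \emph{homotopy} in a topological category is a path in a hom-space. A \emph{homotopy functor} is a functor $\cC_0\to\cN$ satisfying condition (ii) of Theorem~\ref{thm:A}.

A cotensor $c^K$ by a space $K$ has evaluation maps $\ev_s\colon c^K\to c$ for $s\in K$. A morphism $f\colon b\to c^K$ is the same thing as a continuous family $f(s)=\ev_s\circ f$ of morphisms $b\to c$. We identify $(c^K)^L$ with $c^{K\times L}$, so that $f^L\colon b^L\to c^{K\times L}$ is characterized by
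\begin{equation}\label{eq:ev}
\ev_{(s,t)}\circ f^L=f(s)\circ\ev_t .
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Goodness}

\begin{definition}[{\cite[\S2.2]{Blom}}]\label{def:good}
Let $\cV$ be $\Top$ or $\Sp$. Call a $\cV$-functor a \emph{weak equivalence of $\cV$-categories} if it is a bijection on objects and a weak equivalence on each hom-object. A $\cV$-model category $\cN$ is \emph{good} if
\begin{enumerate}[(a),noitemsep]
\item $\Fun(\cD,\cN)$ has a projective model structure for each small $\cV$-category $\cD$, and
\item restriction $p^*$ along each weak equivalence $p$ of small $\cV$-categories is a right Quillen equivalence.
\end{enumerate}
\end{definition}

Since $p^*$ preserves all weak equivalences, (b) says that $p^*$ itself induces an equivalence of homotopy categories.

\subsection{Fat realization}

Let $\cN$ be a topological model category, and let $\Dinj\subseteq\Delta$ consist of the injective maps. The \emph{fat realization} of $X\colon\Dinj^\op\to\cN$ is
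\[
\|X\|=\int^{[n]\in\Dinj}\Delta^n\otimes X_n .
\]

\begin{lemma}\label{lem:fat}
\begin{enumerate}[(i),noitemsep]
\item For every space $T$, evaluation $\|\Sing T\|\to T$ is a weak homotopy equivalence.
\item If $X\to Y$ is a levelwise weak equivalence between levelwise cofibrant functors $\Dinj^\op\to\cN$, then $\|X\|\to\|Y\|$ is a weak equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is classical; see \cite[\S1.2]{ERW}. For (ii), the $n$-skeleton of $\|X\|$ is obtained from the previous one by a pushout along $\partial\Delta^n\otimes X_n\to\Delta^n\otimes X_n$, a cofibration between cofibrant objects. Now apply the gluing lemmas for pushouts and for sequences of cofibrations \cite[Props.~15.10.10 and 15.10.12]{Hirschhorn}.
\end{proof}

To avoid writing down shuffles, we close $\Dinj$ under products. Let $\cP$ be the category of posets $[n_1]\times\dots\times[n_k]$ and injective order-preserving maps. The cartesian product of posets makes $\cP$ monoidal with unit $[0]$; we suppress the associativity and unit isomorphisms. Write $|P|$ for the realization of the nerve of $P$. It is a product of simplices, and $|P\times Q|=|P|\times|Q|$.

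The space $|P|$ is the simplicial complex with one $n$-simplex for each strictly increasing chain $[n]\to P$. In other words, $|P|=\int^{[n]\in\Dinj}\Delta^n\times\cP([n],P)$, naturally in $P$. For any $X\colon\cP^\op\to\cN$, the coYoneda lemma therefore gives
\begin{equation}\label{eq:fat}
\int^{P\in\cP}|P|\otimes X(P)\;\cong\;\int^{[n]\in\Dinj}\Delta^n\otimes X([n])\;=\;\|X\|.
\end{equation}

\section{Homotopy functors}\label{sec:homotopy}

\subsection{Continuous functors}\label{ssec:cont}

Let $\cC$ be a small topological category with cotensors by $[0,1]$, and let $\cN$ be any topological model category. By iteration, $\cC$ has cotensors by all cubes. Each $|P|$ is homeomorphic to a cube, so the cotensor $c^P:=c^{|P|}$ exists. By its universal property it is functorial in $c\in\cC_0$ and $P\in\cP^\op$.

\begin{construction}\label{con:sharp}
For a functor $F\colon\cC_0\to\cN$ and objects $b,c$ of $\cC$, put
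\[
F^\sharp(c)=\int^{P\in\cP}|P|\otimes F(c^P),
\qquad
\cC^\sharp(b,c)=\int^{P\in\cP}|P|\times\cC_0(b,c^P).
\]
The second formula is the first one applied to $\cC_0(b,-)$, viewed as a functor to discrete spaces. The points of $\cC^\sharp(b,c)$ are classes $[s,f]$ with $s\in|P|$ and $f\colon b\to c^P$. Define an action map
\begin{align*}
\cC^\sharp(b,c)\otimes F^\sharp(b)
&\cong\int^{P,Q}\bigl(|P\times Q|\times\cC_0(b,c^P)\bigr)\otimes F(b^Q)\\
&\to\int^{P,Q}|P\times Q|\otimes F(c^{P\times Q})\;\to\;F^\sharp(c).
\end{align*}
The first arrow applies $F(f^Q)$ on the summand indexed by $f\colon b\to c^P$, which is natural in $P$ and $Q$. The second is induced by the functor $\times\colon\cP\times\cP\to\cP$.

Each $t\in|Q|$ gives a map $\iota_t\colon F(b^Q)\to F^\sharp(b)$, and a map out of $F^\sharp(b)$ is determined by its composites with all the $\iota_t$. In these terms, the point $[s,f]$ acts by
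\begin{equation}\label{eq:action}
[s,f]_*\circ\iota_t=\iota_{(s,t)}\circ F(f^Q).
\end{equation}
We write $\eta\colon F(b)\to F^\sharp(b)$ for $\iota_t$ when $Q=[0]$.
\end{construction}

\begin{proposition}\label{prop:main}
\begin{enumerate}[(i),noitemsep]
\item The action maps make $\cC^\sharp$ a topological category and $F^\sharp\colon\cC^\sharp\to\cN$ a continuous functor.
\item The canonical functor $\cC_0\to\cC$ factors as $\cC_0\xrightarrow{i}\cC^\sharp\xrightarrow{p}\cC$, where $p$ is a weak equivalence of topological categories.
\item If $F$ is a pointwise cofibrant homotopy functor, then $\eta\colon F\to i^*F^\sharp$ is a natural weak equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $F=\cC_0(b,-)$, the action is a continuous composition law on $\cC^\sharp$. On $f\colon b\to c^P$ and $g\colon c\to d^R$ it reads
\[
[r,g]\circ[s,f]=[(r,s),\,g^P\circ f].
\]
For general $F$, formula \eqref{eq:action} and the identity $g^{P\times Q}\circ f^Q=(g^P\circ f)^Q$ give
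\[
[r,g]_*\circ[s,f]_*\circ\iota_t
=\iota_{(r,s,t)}\circ F(g^{P\times Q}\circ f^Q)
=\bigl([r,g]\circ[s,f]\bigr)_*\circ\iota_t .
\]
So the action is associative, and as a special case so is composition. The point $[*,\id]$, with $P=[0]$, is a two-sided unit and acts as the identity.

(ii) Put $i(f)=[*,f]$ and $p[s,f]=f(s)$. These are functors by the composition formula and \eqref{eq:ev}, and $pi(f)=f$. Since $\cC_0(b,c^{\Delta^n})=\Sing_n\cC(b,c)$, the isomorphism \eqref{eq:fat} identifies $p$ on hom-spaces with evaluation $\|\Sing\cC(b,c)\|\to\cC(b,c)$. This is a weak equivalence by Lemma~\ref{lem:fat}(i).

(iii) Naturality is \eqref{eq:action} for $P=Q=[0]$. By \eqref{eq:fat}, the map $\eta$ is the composite
\[
F(c)\to\|\Sing *\|\otimes F(c)=\bigl\|[n]\mapsto F(c)\bigr\|\to\bigl\|[n]\mapsto F(c^{\Delta^n})\bigr\|.
\]
The first map is a weak equivalence because $F(c)$ is cofibrant and $\|\Sing *\|$ is a contractible CW complex. A contraction of $\Delta^n$ shows that $c\to c^{\Delta^n}$ is a homotopy equivalence, so the second map is a weak equivalence by Lemma~\ref{lem:fat}(ii).
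\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $F$ be a homotopy functor, and suppose that $\cC$ has cotensors. After composing with a cofibrant replacement functor of $\cN$, we may assume that $F$ is pointwise cofibrant. By goodness, $F^\sharp$ is equivalent to $p^*H$ for some continuous $H\colon\cC\to\cN$. Hence
\[
F\simeq i^*F^\sharp\simeq i^*p^*H,
\]
and $i^*p^*H$ is the ordinary functor underlying $H$.

If $\cC$ has tensors instead, make $F$ pointwise fibrant and apply Proposition~\ref{prop:main}, which does not require goodness, to $F^\op\colon\cC_0^\op\to\cN^\op$. Taking opposites again gives a factorization $\cC_0\xrightarrow{i}\cD\xrightarrow{p}\cC$ with $p$ a weak equivalence, and a continuous functor $\cD\to\cN$ whose restriction along $i$ is equivalent to $F$. We conclude from the goodness of $\cN$ as before.

For the converse, a path in $\cN(X,Y)$ gives a left homotopy $[0,1]\otimes X'\to Y$, where $X'\to X$ is a cofibrant replacement. Its endpoints thus agree in $\Ho(\cN)$. So a continuous functor sends homotopy equivalences to maps that are invertible in $\Ho(\cN)$, that is, to weak equivalences. The same then holds for every functor equivalent to it.
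\end{proof}

\subsection{The Quillen equivalence}\label{ssec:quillen}

The construction also gives the refinement of Theorem~\ref{thm:A} in \cite[\S3.2]{Blom}. Write $U\colon\Fun(\cC,\cN)\to\Fun(\cC_0,\cN)$ for the forgetful functor.

\begin{theorem}\label{thm:Quillen}
Under the hypotheses of Theorem~\ref{thm:A}, $U$ induces an equivalence from $\Ho\Fun(\cC,\cN)$ to the full subcategory $\cH\subseteq\Ho\Fun(\cC_0,\cN)$ of homotopy functors. If the projective model structure on $\Fun(\cC_0,\cN)$ has a left Bousfield localization whose fibrant objects are the pointwise fibrant homotopy functors, then $U$ is a right Quillen equivalence to that localization.
\end{theorem}

\begin{proof}
Suppose that $\cC$ has cotensors. Write $\widetilde F\to F$ for the functorial pointwise cofibrant replacement, and put $TF=(\widetilde F)^\sharp$. The functor $T$ preserves weak equivalences by Lemma~\ref{lem:fat}(ii), and $i^*T\cong\id$ on $\cH$ by Proposition~\ref{prop:main}(iii).

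If $H\colon\cC\to\cN$ is continuous, then $H(\ev_t)$ depends continuously on $t$, so the formula $\theta\circ\iota_t=H(\ev_t)$ defines a map $\theta\colon(UH)^\sharp\to p^*H$. It is natural on $\cC^\sharp$ by \eqref{eq:ev} and \eqref{eq:action}, and $\theta\eta=\id$. The composite $TUH\to(UH)^\sharp\to p^*H$ is therefore a weak equivalence, by Proposition~\ref{prop:main}(iii) and two-out-of-three. On homotopy categories we now have
\[
U=i^*p^*,\qquad i^*T\cong\id_{\cH},\qquad TU\cong p^*,
\]
and $p^*$ is an equivalence. So $(p^*)^{-1}T$ is inverse to $U$. If $\cC$ has tensors, the dual construction gives the same three identities, and $p^*$ is again an equivalence by the goodness of $\cN$.

For the last claim, $U$ preserves trivial fibrations. It sends fibrations between fibrant objects to projective fibrations between local objects, and these are fibrations in the localization. This suffices for $U$ to be right Quillen \cite[Cor.~A.2 and Rem.~A.3]{Dugger}. The homotopy category of the localization is equivalent to $\cH$, and the derived functor of $U$ is the equivalence just obtained.
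\end{proof}

\section{Linear functors}\label{sec:linear}

Let $\cC$ and $\cN$ be as in Theorem~\ref{thm:B}. The spectrum $\bS^{-m}$ represents $X\mapsto X_m$, and $\sh^mX=X^{\bS^{-m}}$ is the $m$-fold shift. The space of maps $\bS^{-m}\to\bS$ is $S^m$, which gives a natural map $\lambda^m\colon S^m\wedge X\to\sh^mX$. We use the following standard facts.
\begin{enumerate}[(S1),noitemsep]
\item For every orthogonal spectrum $X$, the maps $\lambda^m$, $X\to\Omega\Sigma X$ and $\Sigma\Omega X\to X$ are $\pi_*$-isomorphisms, that is, weak equivalences \cite[Prop.~3.1.25]{Schwede}. Both $\Sigma$ and $\Omega$ preserve weak equivalences.
\item For a small spectral category $\cB$, the category $\Fun(\cB^\op,\Sp)$ has a projective model structure \cite[Thm.~7.2]{SS}.
\item The derived suspension $\bL\Sigma$ is a self-equivalence of $\Ho(\cN)$. Indeed, $S^1\wedge\bS^{-1}\to\bS$ is a weak equivalence of cofibrant spectra.
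\end{enumerate}

Abbreviate $c^{\bS^{-1}}$ to $sc$, so that $\cC(-,sc)=\sh\cC(-,c)$. Functoriality of cotensors gives a based map $S^1\to\cC_*(c,sc)$, and composition with it is $\lambda^1\colon\Sigma\cC(-,c)\to\cC(-,sc)$. For a $\Top_*$-functor $F$ it induces the canonical map
\[
\sigma_F\colon\bL\Sigma F(c)\to\Sigma F(c)\to F(sc)
\]
of Theorem~\ref{thm:B}, which is natural in $F$.

We need one consequence of goodness. Both the statement and its proof are Blom's \cite[\S2.2]{Blom}; we include the proof for completeness.

\begin{lemma}\label{lem:flat}
Let $\cB$ be a small spectral category and let $E\colon\cB\to\cN$ be projectively cofibrant. Then the functor
\[
\Phi\colon\Fun(\cB^\op,\Sp)\to\cN,\qquad\Phi(W)=\int^{b\in\cB}W(b)\otimes E(b),
\]
preserves all weak equivalences.
\end{lemma}

\begin{proof}
Form $\cB_W$ by adding to $\cB$ an object $\infty$ with $\cB_W(b,\infty)=W(b)$, $\cB_W(\infty,b)=*$ and $\cB_W(\infty,\infty)=\bS$. The left Kan extension $E_W$ of $E$ to $\cB_W$ is projectively cofibrant, and $E_W(\infty)=\Phi(W)$. A weak equivalence $W\to W'$ gives a weak equivalence $\alpha\colon\cB_W\to\cB_{W'}$. By goodness, the unit $E_W\to\alpha^*\alpha_!E_W=\alpha^*E_{W'}$ is a weak equivalence. Now evaluate at $\infty$.
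\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Consider the spectral functors
\[
\cB:=\Sigma^\infty|\Sing\cC_*|\;\to\;\cA:=\Sigma^\infty\cC_*\;\to\;\cC.
\]
The first is a weak equivalence because the basepoints are nondegenerate. Regard $F$ as a spectral functor on $\cA$, choose a projectively cofibrant replacement $E\to F|_\cB$, and let $\Phi$ be as in Lemma~\ref{lem:flat}. Put $F'(c)=\Phi(\cA(-,c))$ and $G(c)=\Phi(\cC(-,c))$. Then $G$ is a spectral functor on $\cC$, and we have $\Top_*$-natural maps
\[
F\xleftarrow{\ \varepsilon\ }F'\xrightarrow{\ u\ }G.
\]
The map $E(c)=\Phi(\cB(-,c))\to F'(c)$ and its composite with $\varepsilon$ are weak equivalences, hence so is $\varepsilon$.

As $\cB$ has cofibrant hom-objects, the right adjoint $N\mapsto N^{\cB(-,b)}$ of evaluation at $b$ preserves trivial fibrations. So $E$ is pointwise cofibrant, and therefore $\Phi$ is left Quillen, with right adjoint $N\mapsto\cN(E(-),N)$. Replacing $W$ cofibrantly and using Lemma~\ref{lem:flat}, we find that
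\begin{equation}\label{eq:susp}
\bL\Sigma\,\Phi(W)\to\Phi(\Sigma W)\quad\text{is a weak equivalence for every }W.
\end{equation}
In particular $\sigma_G$ is identified with $\Phi(\lambda^1)$, so it is a weak equivalence.

If $F$ is spectral, then $\varepsilon$ factors through $u$ by the action map $G\to F$. So $\sigma_F$ is a retract of $\sigma_G$ in $\Ho(\cN)$, and is a weak equivalence. By naturality the same holds for any functor equivalent to $F$.

Conversely, suppose that $\sigma_F$ is a weak equivalence at every object. Call $f$ a \emph{$\Phi$-equivalence} if $\Phi(f)$ is a weak equivalence. By \eqref{eq:susp} and $F'\simeq F$, each map $\Sigma\cA(-,c)\to\cA(-,sc)$ is a $\Phi$-equivalence. By \eqref{eq:susp}, (S3) and the counit in (S1), the functor $\Omega$ preserves $\Phi$-equivalences. Taking adjoints and using (S1), we obtain a commutative ladder whose horizontal maps are $\Phi$-equivalences:
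\[
\begin{tikzcd}
\cA(-,c)\ar[r]\ar[d]&\Omega\cA(-,sc)\ar[r]\ar[d]&\Omega^2\cA(-,s^2c)\ar[r]\ar[d]&\cdots\\
\cC(-,c)\ar[r]&\Omega\cC(-,sc)\ar[r]&\Omega^2\cC(-,s^2c)\ar[r]&\cdots
\end{tikzcd}
\]
The induced map on homotopy colimits of the rows is a weak equivalence. This is the classical presentation of a spectrum by the suspension spectra of its levels, and can be checked as follows. Evaluate at $b$ and put $X=\cC(b,c)$. At spectrum level $m$, the $n$-th vertical map is $\Omega^n$ applied to
\[
(\lambda^m)_n\colon S^m\wedge X_n\to(\sh^mX)_n\cong(\sh^nX)_m,
\]
and the horizontal maps come from the structure maps of $S^m\wedge X$ and $\sh^mX$. Applying $\pi_{k+m}$ and taking the colimit over $n$ thus gives the isomorphism $\pi_{k+m}(\lambda^m)$. Taking the colimit over $m$ then gives the required isomorphism on $\pi_k$.

Since $\Phi$ is left Quillen and preserves weak equivalences, it preserves sequential homotopy colimits. So in each row, the map from the first term to the homotopy colimit is a $\Phi$-equivalence. By two-out-of-three, so is $\cA(-,c)\to\cC(-,c)$. This says that $u$ is a weak equivalence, and hence $F$ is equivalent to the spectral functor $G$.
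\end{proof}

\end{document}
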